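\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tW}{\tilde{\mathcal{W}}}
\newcommand{\nY}{\nabla^{\mathcal{E}}_{\mathcal{Y}}}
\newcommand{\copt}{c_{\mathrm{opt}}}
\newcommand{\Real}{\mathrm{Re}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Optimal low friction constants in the subelliptic estimates for geometric Kramers-Fokker-Planck operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
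\maketitle

\begin{abstract}
Nier, Sang and White proved a maximal subelliptic estimate for geometric Kramers-Fokker-Planck operators on closed manifolds, with a constant of size $(1+b)^{-7}$, where $1/b$ is the friction. We determine the optimal power. It is $(1+b)^{-2}$ for general connections and $(1+b)^{-5/6}$ for unitary connections, in particular for scalar operators. The second rate is reached up to a factor $b^{o(1)}$ on an explicit closed manifold of dimension $7$, and it is exactly attained on no closed manifold. Both lower bounds come from one estimate, whose dependence on the friction and on the spectral shift is sharp and whose constant involves only the dimension and a curvature bound. This estimate is uniform in $b\in(0,+\infty)$ once a fixed constant is added to the operator.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and Motivations}

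Geometric Kramers-Fokker-Planck operators form the principal part of Bismut's hypoelliptic Laplacian \cite{Bis}. They act on the cotangent bundle of a Riemannian manifold and depend on a parameter $b>0$, the inverse of the friction. The limit $b\to0^+$ leads to the Laplacian of the base and was analysed by Bismut and Lebeau \cite{BiLe}. The limit $b\to+\infty$ leads to the geodesic flow. Lebeau \cite{Leb1,Leb2} proved the maximal subelliptic estimate, with a gain of $2/3$ of a derivative. Nier, Sang and White \cite{NSW} gave another proof and followed the constants in both limits. Their estimate is uniform for bounded $b$, which is the regime of the spectral applications in \cite{NSW2}, but it loses a factor $(1+b)^7$ at low friction. They showed that scalar operators must lose at least $b^{2/3}$ and left the optimal loss open \cite[Section~7.1]{NSW}.

More recently Villani \cite[Theorem~12.1]{Vil} recovered Lebeau's estimate by adapting the commutator method of Bouchut \cite{Bou} to curved geometry. For the kinetic Brownian motion, a related model in which the speed is fixed, Drouot \cite{Dro} and Smith \cite{Smi} obtained semiclassical maximal estimates in the small noise limit. We know of no earlier improvement of the $b$-dependence in \cite{NSW}.

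This article gives the optimal loss. It is $b^2$ in general. For scalar operators it is $b^{5/6}$, and not $b^{2/3}$. The excess comes from vertical derivatives: hyperbolicity of the geodesic flow can carry a solution to high vertical frequencies before the friction has damped it.

Several tools are borrowed. The dyadic partition in the momentum is that of \cite{Leb1,Leb2,NSW}. The lift to the frame bundle is used for the same purpose in \cite{Dro}. Testing the basic commutator identity against a fractional multiplier is the method of \cite{Bou,Vil}. What gives sharp constants here is a multiplier whose order changes at the frequency $(b|p|^3)^{1/2}$. The manifold of Subsection~\ref{sec:closed} is a variant of the integrable example of Bolsinov and Taimanov \cite{BoTa}, and we exploit singular first integrals of the kind that appear in their work.

\subsection{General Framework}

We keep the setting of \cite{NSW}. Let $(Q,g)$ be a closed Riemannian manifold of dimension $d$ and let $X=T^*Q$ carry the volume $dqdp$. We write $|p|$ for the length of a covector, $\langle p\rangle=(1+|p|^2)^{1/2}$, and $\cY$ for the Hamilton vector field of $|p|^2/2$. Let $E\to Q$ be a Hermitian vector bundle with a connection $\nabla^E$, and let $(\cE,\nabla^{\cE})$ be its pull-back to $X$. Norms and scalar products without an index are those of $L^2$. The vertical harmonic oscillator and the geometric Kramers-Fokker-Planck operators are
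\[
\cO=\frac12\left(-\Delta_p+|p|^2\right)\geq\frac d2\,,\qquad
P_{\pm,b}=\frac1{b^2}\cO\pm\frac1b\nY\,,
\]
where $\Delta_p$ is the Euclidean Laplacian of the fibres. The closure of $P_{\pm,b}$, initially defined on $\mathcal C_0^\infty(X;\cE)$, is denoted by $\overline P_{\pm,b}$. The \emph{scalar operator} corresponds to the trivial line bundle with its trivial metric and connection.

Write $\nabla^E=\nabla^{E,u}+a$, where $\nabla^{E,u}$ is unitary and the one-form $a$ takes values in self-adjoint endomorphisms. Then
\[
\nY=Y+a(p)\,,\qquad |a(p)|\leq\nu|p|\,,\qquad \nu=\|a\|_{L^\infty}\,,
\]
where $Y=\nabla^{\cE,u}_{\cY}$ is formally skew-adjoint. The connection $\nabla^E$ is unitary exactly when $\nu=0$.

Let $\nabla^H$ be the horizontal covariant derivative associated with $\nabla^{E,u}$. We denote by $\Lambda\geq1$ the self-adjoint operator such that, with orthonormal coordinates in the fibres,
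\begin{equation}\label{eq:Lambda}
\|\Lambda u\|^2=\|u\|^2+\|\nabla^Hu\|^2+\sum_{k<l}\|(p_k\partial_{p_l}-p_l\partial_{p_k})u\|^2\,.
\end{equation}
The space $\tW^1$ of \cite[Definition~1.2]{NSW} has a norm equivalent to $\|\nabla^Hu\|+\|\cO u\|$, and $\tW^{2/3}$ is obtained by interpolation with $L^2$. As checked in Subsection~\ref{sec:frame}, its norm can be taken to be
\begin{equation}\label{eq:W23}
\|u\|_{\tW^{2/3}}=\|\Lambda^{2/3}u\|+\|\cO^{2/3}u\|\,.
\end{equation}

\subsection{Statement of the Main Results}

\begin{theorem}\label{th:main}
There is a constant $C$, depending only on $d$ and on an upper bound for the $L^\infty$ norms of the curvatures of $g$ and $\nabla^{E,u}$, with the following property. Let $b>0$, $\kappa\geq2\nu^2b^2$ and
\[
\tau=1+\frac b{\sqrt{1+\kappa}}\,.
\]
Then $\frac\kappa{b^2}+P_{\pm,b}$ is essentially maximal accretive on $\mathcal C_0^\infty(X;\cE)$. For every $\lambda\in\R$ and every $u\in D(\overline P_{\pm,b})$, the section $f=(\frac\kappa{b^2}+\overline P_{\pm,b}-\frac{i\lambda}b)u$ satisfies
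\begin{equation}\label{eq:accr}
\Real\langle u,f\rangle\geq\frac1{2b^2}\left[\|\cO^{1/2}u\|^2+\kappa\|u\|^2\right]
\end{equation}
and
\begin{align}
\Big\|\frac{\kappa+\cO}{b^2}u\Big\|+\Big\|\frac1b(\pm\nY-i\lambda)u\Big\|&\leq C\tau^{1/2}\|f\|\,,\label{eq:m1}\\
\frac1{b^{4/3}}\Big[\|\Lambda^{2/3}u\|+\Big\|\Big(\frac{|\lambda|}{\langle p\rangle}\Big)^{2/3}u\Big\|\Big]&\leq C\tau^{2/3}\|f\|\,,\label{eq:m2}\\
\frac1{b^{4/3}}\|\cO^{2/3}u\|&\leq C\tau^{5/6}\|f\|\,.\label{eq:m3}
\end{align}
In particular, when $\kappa\geq\max(1,2\nu^2)\,b^2$ we have $\tau\leq2$, and all the estimates are uniform with respect to $b\in(0,+\infty)$.
\end{theorem}

None of the three exponents can be lowered, in any range of $(b,\kappa)$ where $\tau$ is large.

\begin{proposition}\label{pr:sharp}
The following statements concern scalar operators and $\lambda=0$.
\begin{description}
\item[a)] For each $d\geq2$ there is $c>0$ such that, whenever $\tau\geq1/c$, each of \eqref{eq:m1}, \eqref{eq:m2} and \eqref{eq:m3} is false with $C=c$ on some closed $d$-dimensional manifold. This manifold may depend on $(b,\kappa)$, but its sectional curvatures are bounded by an absolute constant.
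\item[b)] On every closed manifold, the bound $b^{-4/3}\|\cO^{2/3}u\|\leq C\|f\|$ with $C$ independent of $b$ requires $1+\kappa\geq cb^2$ for some $c>0$.
\end{description}
\end{proposition}

We now turn to the inequality of \cite{NSW}.

\begin{definition}
For fixed data $(Q,g,E,\nabla^E)$, let $\copt(b)$ be the largest constant such that
\begin{multline}\label{eq:NSW}
\Big\|\Big(\overline P_{\pm,b}-\frac{i\lambda}b\Big)u\Big\|+\frac1{b^2}\|u\|\geq\copt(b)\bigg(\Big\|\frac{\cO}{b^2}u\Big\|+\Big\|\frac1b(\pm\nY-i\lambda)u\Big\|\\
+\frac1{b^{4/3}}\Big[\|u\|_{\tW^{2/3}}+\Big\|\Big(\frac{|\lambda|}{\langle p\rangle}\Big)^{2/3}u\Big\|\Big]\bigg)
\end{multline}
holds for all $u\in D(\overline P_{\pm,b})$ and all $\lambda\in\R$.
\end{definition}

Theorem~1.6 of \cite{NSW} says that $\copt(b)\geq c(1+b)^{-7}$, and Section~7.1 there gives $\copt(b)\leq Cb^{-2/3}$ for scalar operators.

\begin{theorem}\label{th:opt}
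The constants below depend on the data but not on $b$.
\begin{description}
\item[a)] For all data, $\copt(b)\geq c(1+b)^{-2}$. On a flat torus of any dimension there is a flat line bundle for which $\copt(b)\leq Cb^{-2}$ when $b$ is large.
\item[b)] If $\nabla^E$ preserves some Hermitian metric on $E$, then
\[
\copt(b)\geq c(1+b)^{-5/6}\qquad\text{and}\qquad\lim_{b\to+\infty}b^{5/6}\copt(b)=+\infty\,.
\]
\item[c)] In every dimension $d\geq7$ there is a closed manifold whose scalar operator satisfies
\[
\copt(b)=b^{-5/6+o(1)}\qquad\text{as }b\to+\infty\,.
\]
\end{description}
\end{theorem}

Thus $2$ and $5/6$ are the optimal exponents, and the $o(1)$ in \textbf{c)} cannot be removed. We do not determine the worst rate on a single manifold of dimension $2\leq d\leq6$. In those dimensions, the exponent $5/6$ is shown to be optimal only for constants that depend on a curvature bound, as in Proposition~\ref{pr:sharp}.

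\subsection{Outline of the article}

Section~\ref{sec:red} reduces the problem to a unitary connection and lifts it to the frame bundle. Section~\ref{sec:apriori} contains the main estimate, for momenta of a given size. The proof of Theorem~\ref{th:main} is completed in Section~\ref{sec:final}. Section~\ref{sec:opt} proves Theorem~\ref{th:opt} and Proposition~\ref{pr:sharp}, and ends with perturbed and $\tW^s$ versions of the estimates.

\section{Reduction to the frame bundle}\label{sec:red}

The map $p\mapsto-p$ exchanges the two signs, so we only treat $P_b=P_{+,b}$. For $\kappa\geq0$ and $\lambda\in\R$ we set
\[
T=b(Y-i\lambda)\,,\qquad L=\kappa+\cO+T\,,
\]
so that $b^2f=Lu+b\,a(p)u$. Until the end of Section~\ref{sec:final}, the letter $C$ stands for constants with the dependence allowed in Theorem~\ref{th:main}.

\subsection{Integration by parts and maximal accretivity}

Since $T$ is formally skew-adjoint and $\cO\geq1/2$, every $u\in\mathcal C_0^\infty(X;\cE)$ satisfies
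\begin{equation}\label{eq:energy}
\Real\langle u,Lu\rangle=\kappa\|u\|^2+\|\cO^{1/2}u\|^2\geq\kappa\|u\|^2+\tfrac14\|\partial_pu\|^2+\tfrac14\|\langle p\rangle u\|^2\,.
\end{equation}
The Cauchy-Schwarz inequality then gives
\begin{equation}\label{eq:energy2}
\max\big(\kappa\|u\|,\,2\sqrt\kappa\,\|\cO^{1/2}u\|\big)\leq\|Lu\|\,,\qquad
(1+\kappa)\|u\|+\sqrt{1+\kappa}\,\|\cO^{1/2}u\|\leq C\|Lu\|\,.
\end{equation}

\begin{proposition}\label{pr:accr}
Let $\kappa\geq2\nu^2b^2$. Then $\frac\kappa{b^2}+P_b$ is essentially maximal accretive. For $u\in\mathcal C_0^\infty(X;\cE)$, the inequality \eqref{eq:accr} holds, and
\begin{equation}\label{eq:compare}
\|b\,a(p)u\|\leq\tfrac12\|Lu\|\,,\qquad\|Lu\|\leq2b^2\|f\|\,.
\end{equation}
\end{proposition}

\begin{proof}
We have $\|b\,a(p)u\|\leq\sqrt2\,\nu b\|\cO^{1/2}u\|\leq\sqrt\kappa\,\|\cO^{1/2}u\|$. With \eqref{eq:energy} this gives \eqref{eq:accr}, and with \eqref{eq:energy2} it gives \eqref{eq:compare}. By \cite[Corollary~2.2]{NSW}, the operator $\frac{\kappa'}{b^2}+P_b$ is essentially maximal accretive on $\mathcal C_0^\infty(X;\cE)$ for $\kappa'$ large enough. An accretive operator has this property as soon as one of its positive shifts has it.
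\end{proof}

A cut-off in $|p|$ shows that $D(\overline P_b)$ contains the space $\mathcal S(X;\cE)$ of smooth sections which decay rapidly in $p$ together with their derivatives.

\subsection{Lifting the operators and the Sobolev spaces}\label{sec:frame}

Let $\cF\to Q$ be the bundle of orthonormal frames. It is a closed manifold, which we equip with the product of the Riemannian volume and of the normalized Haar measure of $O(d)$. A frame $e$ and a vector $v\in\R^d$ define the covector $p=\sum_jv_je_j^\flat$. This identifies $L^2(X;\cE)$ isometrically with the $O(d)$-invariant sections in $L^2(\cF\times\R^d)$ of the pull-back of $E$. We write $\partial_j=\partial/\partial v_j$ and $\partial=(\partial_1,\dots,\partial_d)$.

Let $H_1,\dots,H_d$ be the covariant derivatives, for the pull-back of $\nabla^{E,u}$, along the standard horizontal vector fields of $\cF$. Let $Z_{kl}$, $k<l$, be the derivatives along the fundamental vertical fields. These operators are formally skew-adjoint. They act only on the variable in $\cF$, so they commute with $v_j$ and $\partial_j$. The structure equations \cite[Chapter~III]{KoNo} give
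\begin{equation}\label{eq:structure}
[Z_{kl},H_j]\in\{0,\pm H_k,\pm H_l\}\,,\qquad[H_i,H_j]=\sum_{k<l}\Omega_{ij}^{kl}Z_{kl}+\Omega^E_{ij}\,,
\end{equation}
where the coefficients $\Omega$ are, up to sign, components of the curvatures of $g$ and $\nabla^{E,u}$. In this picture
\begin{equation}\label{eq:basic}
\cO=\frac12(-\Delta_v+|v|^2)\,,\qquad Y=\sum_jv_jH_j\,,\qquad[\partial_j,T]=bH_j\,.
\end{equation}
For an invariant section $u$ we also have
\begin{equation}\label{eq:equiv}
Z_{kl}u=\pm(v_k\partial_l-v_l\partial_k)u\,.
\end{equation}

The operator
\[
A=1-\sum_jH_j^2-\sum_{k<l}Z_{kl}^2
\]
is elliptic and self-adjoint on $\cF$, and we put $\Lambda=A^{1/2}$. Both $A$ and $\cO$ commute with the action of $O(d)$, hence they restrict to strongly commuting self-adjoint operators in $L^2(X;\cE)$. By \eqref{eq:equiv}, the restriction of $\Lambda$ is the operator defined by \eqref{eq:Lambda}. Moreover $\|Z_{kl}u\|\leq C\|\cO u\|$ for invariant $u$. Therefore $\tW^1=D((A+\cO^2)^{1/2})$, and interpolation gives $\tW^{2/3}=D((A+\cO^2)^{1/3})$. This justifies \eqref{eq:W23}.

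All the functions of $A$ used below preserve the smooth sections on $\cF$. When they act on $\cF\times\R^d$ they also preserve the support in $v$. The integrations by parts of the next section are therefore legitimate.

\section{A priori estimates on a shell of momenta}\label{sec:apriori}

\subsection{Commutators with fractional powers}

For $h>0$ let $K=(1+h^2A)^{1/2}$ and $N(w)=\|\Lambda K^{-1/3}w\|$. This norm is of order $1$ at frequencies below $1/h$ and of order $2/3$ above.

\begin{proposition}\label{pr:comm}
For every smooth section $w$ on $\cF$, and with constants independent of $h>0$,
\begin{align}
\|K^{-2/3}H_jw\|+\|H_jK^{-2/3}w\|&\leq2h^{-1}\|K^{1/3}w\|\,,\label{eq:c1}\\
\|K^{-1/3}H_jw\|&\leq CN(w)\,,\label{eq:c2}\\
\|[H_j,H_iK^{-2/3}]w\|&\leq CN(w)\,,\label{eq:c3}\\
|\langle[H_j,K^{2/3}]w,w\rangle|&\leq Ch^2N(w)^2\,.\label{eq:c4}
\end{align}
\end{proposition}

\begin{proof}
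We have $\|H_jw\|\leq\|\Lambda w\|\leq h^{-1}\|Kw\|$. Duality and interpolation give
\[
\|K^{-\sigma}H_jw\|\leq h^{-1}\|K^{1-\sigma}w\|\,,\qquad0\leq\sigma\leq1\,,
\]
and \eqref{eq:c1} follows. To get \eqref{eq:c2}, split $w$ into its spectral parts $w'$, where $h\Lambda\leq1$, and $w''$, where $h\Lambda>1$. Then $\|H_jw'\|\leq\|\Lambda w'\|\leq2^{1/6}N(w)$ and $h^{-1}\|K^{2/3}w''\|\leq\sqrt2\,N(w)$.

Let $W$ run through the $H_i$ and the $Z_{kl}$. The commutators $[W,H_j]$ are formally skew-adjoint, and $\|[W,H_j]w\|\leq C\|\Lambda w\|$ by \eqref{eq:structure}. From $[A,H_j]=-\sum_W(W[W,H_j]+[W,H_j]W)$ we deduce
\[
|\langle[A,H_j]w,w_1\rangle|\leq C\|\Lambda w\|\,\|\Lambda w_1\|\,.
\]
For $t>0$ set $\mathcal R_t=(t+K^2)^{-1}$. Then $[H_j,\mathcal R_t]=h^2\mathcal R_t[A,H_j]\mathcal R_t$. The spectral theorem gives $\|h^2\Lambda^2\mathcal R_t\|\leq1$ and $\|\Lambda\mathcal R_tw\|\leq(1+t)^{-5/6}N(w)$. Hence
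\[
\|\Lambda[H_j,\mathcal R_t]w\|\leq\frac{CN(w)}{(1+t)^{5/6}}\,,\qquad
|\langle[H_j,\mathcal R_t]w,w\rangle|\leq\frac{Ch^2N(w)^2}{(1+t)^{5/3}}\,.
\]
We insert these bounds into
\[
K^{-2/3}=\frac{\sqrt3}{2\pi}\int_0^\infty t^{-1/3}\mathcal R_t\,dt\,,\qquad
K^{2/3}=\frac{\sqrt3}{2\pi}\int_0^\infty t^{-2/3}(1-t\mathcal R_t)\,dt\,.
\]
The functions $t^{-1/3}(1+t)^{-5/6}$ and $t^{1/3}(1+t)^{-5/3}$ are integrable on $(0,+\infty)$. We obtain \eqref{eq:c4}, as well as $\|\Lambda[H_j,K^{-2/3}]w\|\leq CN(w)$. Finally \eqref{eq:c3} follows from
\[
[H_j,H_iK^{-2/3}]=[H_j,H_i]K^{-2/3}+H_i[H_j,K^{-2/3}]\,.\qedhere
\]
\end{proof}

\subsection{Estimate for $\langle p\rangle\sim R$}

On the shell $\langle p\rangle\sim R$ the damping rate of $L$ is at least of order $\kappa+R^2$, and the transport has speed of order $bR$. The constants depend only on the ratio of these two quantities.

\begin{proposition}\label{pr:shell}
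Let $R\geq1$ and $\rho=bR/(\kappa+R^2)$. If $u\in\mathcal C_0^\infty(X;\cE)$ is supported in $\{R/2\leq\langle p\rangle\leq2R\}$, then
\begin{align}
\|(\kappa+\cO)u\|+\|Tu\|&\leq C(1+\rho)^{1/2}\|Lu\|\,,\label{eq:s1}\\
b^{2/3}\|\Lambda^{2/3}u\|+(b|\lambda|/R)^{2/3}\|u\|&\leq C(1+\rho)^{2/3}\|Lu\|\,.\label{eq:s2}
\end{align}
\end{proposition}

\begin{proof}
With $\mu=\kappa+R^2$, the inequality \eqref{eq:energy} gives
\begin{equation}\label{eq:shellenergy}
\mu\|u\|+\mu^{1/2}\|\partial u\|\leq C\|Lu\|\,.
\end{equation}
We take $h^{-2}=\theta bR^3$, where $\theta\geq1$ will be fixed in Step~4. Until then the constants do not depend on $\theta$. Proposition~\ref{pr:comm} is applied for fixed $v$ and then integrated in $v$. Set $N=\|\Lambda K^{-1/3}u\|$, $S=\|K^{1/3}\partial u\|$ and
\[
\mathsf m^2=\|(\kappa+\cO)u\|^2+\|Tu\|^2\,,\quad\mathsf s=(bR)^{1/2}S\,,\quad\mathsf n=(b/R)^{1/2}N\,,\quad\Phi=(1+\rho)^{1/2}\|Lu\|\,.
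\]

\noindent\textbf{Step 1: the bound on $\mathsf m$.} Since $T$ is skew-adjoint and commutes with $|v|^2$, \eqref{eq:basic} gives
\[
\|Lu\|^2=\mathsf m^2+2\,\Real\langle\cO u,Tu\rangle=\mathsf m^2+b\,\Real\sum_j\langle\partial_ju,H_ju\rangle\,.
\]
By \eqref{eq:c2} the last term is at most $CbSN$ in absolute value. Hence
\begin{equation}\label{eq:A}
\mathsf m^2\leq\Phi^2+C\,\mathsf s\,\mathsf n\,.
\end{equation}

\noindent\textbf{Step 2: the bound on $\mathsf s$.} Because $K$ commutes with $\cO$,
\[
\tfrac12S^2\leq\langle(\kappa+\cO)u,K^{2/3}u\rangle=\Real\langle Lu,K^{2/3}u\rangle-\tfrac12\langle[K^{2/3},T]u,u\rangle\,.
\]
The inequality $K\leq1+h\Lambda$ gives $\|K^{2/3}u\|\leq\|u\|+hN$. By \eqref{eq:c4} and $|v|\leq2R$, the commutator term is bounded by $CbRh^2N^2$. After multiplication by $bR$, and with \eqref{eq:shellenergy}, we find
\[
\mathsf s^2\leq C\big(\rho\|Lu\|^2+\theta^{-1/2}\mathsf n\|Lu\|+\theta^{-1}\mathsf n^2\big)\,.
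\]
Therefore
\begin{equation}\label{eq:B}
\mathsf s\leq C(\Phi+\theta^{-1/2}\mathsf n)\,.
\end{equation}

\noindent\textbf{Step 3: the bound on $\mathsf n$.} Let $B_j=H_jK^{-2/3}$. Then
\[
N^2=\langle Au,K^{-2/3}u\rangle=\langle u,K^{-2/3}u\rangle+\sum_{k<l}\langle Z_{kl}u,Z_{kl}K^{-2/3}u\rangle+\sum_j\langle H_ju,B_ju\rangle\,.
\]
By \eqref{eq:equiv}, the first two terms are bounded by $C(\|u\|+R\|\partial u\|)N$. For the third one, $bH_j=[\partial_j,T]$ yields
\[
b\langle H_ju,B_ju\rangle=-\langle Tu,B_j\partial_ju\rangle+\langle B_j^*\partial_ju,Tu\rangle+\langle\partial_ju,[T,B_j]u\rangle\,.
\]
According to \eqref{eq:c1} and \eqref{eq:c3}, the right-hand side is bounded by $2h^{-1}\mathsf mS+CbR\|\partial u\|N$. With \eqref{eq:shellenergy} we obtain
\[
N^2\leq CR\mu^{-1/2}\|Lu\|N+C(bh)^{-1}\mathsf mS\,.
\]
Multiplication by $b/R$ gives $\mathsf n^2\leq C\rho^{1/2}\|Lu\|\,\mathsf n+C\theta^{1/2}\mathsf m\,\mathsf s$, and so
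\begin{equation}\label{eq:C}
\mathsf n^2\leq C\Phi^2+C\theta^{1/2}\mathsf m\,\mathsf s\,.
\end{equation}

\noindent\textbf{Step 4: the choice of $\theta$.} Put $\Xi=\theta^{1/2}\Phi+\mathsf n$. From \eqref{eq:B} and \eqref{eq:A} we get $\mathsf s\leq C\theta^{-1/2}\Xi$ and $\mathsf m\leq C\theta^{-1/4}\Xi$. Then \eqref{eq:C} becomes
\[
\mathsf n^2\leq C\Phi^2+C\theta^{-1/4}(\theta^{1/2}\Phi+\mathsf n)^2\,.
\]
We fix $\theta$ so large that $C\theta^{-1/4}\leq1/4$. This gives $\mathsf n+\mathsf m\leq C\Phi$, and \eqref{eq:s1} is proved.

\medskip
\noindent\textbf{Step 5: the norm of $\Lambda^{2/3}u$.} We use H\"older's inequality where $h\Lambda\leq1$, and $K\leq\sqrt2\,h\Lambda$ where $h\Lambda>1$. This gives $\|\Lambda^{2/3}u\|\leq CN^{2/3}\|u\|^{1/3}+Ch^{1/3}N$. Since $bR\|u\|\leq C\rho\|Lu\|$, it follows that
\begin{equation}\label{eq:D}
b^{2/3}\|\Lambda^{2/3}u\|\leq C\mathsf n^{2/3}(bR\|u\|)^{1/3}+C\mathsf n\leq C(1+\rho)^{2/3}\|Lu\|\,.
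\end{equation}

\noindent\textbf{Step 6: the term containing $\lambda$.} Let $u_1$ be the spectral part of $u$ where $\Lambda\leq|\lambda|/(4R)$, and let $u_2=u-u_1$. Then $\|Yu_1\|\leq2R\|\Lambda u_1\|\leq\frac12|\lambda|\|u_1\|$. Hence
\[
|\lambda|\|u_1\|^2=|\langle(Y-b^{-1}T)u,u_1\rangle|\leq\big(\tfrac12|\lambda|\|u\|+b^{-1}\|Tu\|\big)\|u_1\|\,.
\]
With $\|u\|\leq\|u_1\|+\|u_2\|$ this gives $b|\lambda|\|u\|\leq2\|Tu\|+2b|\lambda|\|u_2\|$. If $\|u\|\leq4\|u_2\|$, then $(|\lambda|/R)^{2/3}\|u\|\leq C\|\Lambda^{2/3}u\|$ and we use \eqref{eq:D}. Otherwise $b|\lambda|\|u\|\leq4\|Tu\|$, and
\[
(b|\lambda|/R)^{2/3}\|u\|\leq(4\|Tu\|)^{2/3}\|u\|^{1/3}\leq C\Phi\,.
\]
In both cases \eqref{eq:s2} holds.
\end{proof}

\section{Final proof of Theorem~\ref{th:main}}\label{sec:final}

Choose a real $\chi\in\mathcal C_0^\infty((1/2,2))$ with $\sum_{\ell\in\Z}\chi(2^{-\ell}t)^2=1$ for $t>0$. The functions $\chi_\ell=\chi(2^{-\ell}\langle p\rangle)$, $\ell\geq0$, form a quadratic partition of unity on $X$. They commute with $T$ and with $\Lambda$. For $u\in\mathcal C_0^\infty(X;\cE)$ we have $L\chi_\ell u=\chi_\ell Lu+[\cO,\chi_\ell]u$, so that \eqref{eq:energy2} gives
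\[
\sum_\ell\|L\chi_\ell u\|^2\leq2\|Lu\|^2+C(\|\partial u\|^2+\|u\|^2)\leq C\|Lu\|^2\,.
\]
We apply Proposition~\ref{pr:shell} to $\chi_\ell u$ with $R=2^\ell$. Here $\rho\leq b(\kappa+R^2)^{-1/2}$, and therefore $1+\rho\leq\tau$. Summing the squares, and using $(\kappa+\cO)u=Lu-Tu$, we obtain
\begin{align}
\|(\kappa+\cO)u\|+\|Tu\|&\leq C\tau^{1/2}\|Lu\|\,,\label{eq:g1}\\
b^{2/3}\big[\|\Lambda^{2/3}u\|+\|(|\lambda|/\langle p\rangle)^{2/3}u\|\big]&\leq C\tau^{2/3}\|Lu\|\,.\label{eq:g2}
\end{align}
H\"older's inequality, \eqref{eq:energy2} and \eqref{eq:g1} then give
\begin{equation}\label{eq:g3}
b^{2/3}\|\cO^{2/3}u\|\leq b^{2/3}\|\cO^{1/2}u\|^{2/3}\|\cO u\|^{1/3}\leq C\Big(\frac b{\sqrt{1+\kappa}}\Big)^{2/3}\tau^{1/6}\|Lu\|\leq C\tau^{5/6}\|Lu\|\,.
\end{equation}
Together with Proposition~\ref{pr:accr}, these inequalities are \eqref{eq:m1}--\eqref{eq:m3} for $u\in\mathcal C_0^\infty(X;\cE)$. They extend to $D(\overline P_b)$ by density, because the operators on the left-hand sides are closable. \qed

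\section{Consequences and optimality of Theorem~\ref{th:main}}\label{sec:opt}

\subsection{The best constant for general connections}

\begin{proof}[Proof of Theorem~\ref{th:opt}-\textbf{a)}]
Apply Theorem~\ref{th:main} with $\kappa=\max(1,2\nu^2)b^2$. The bracket on the right-hand side of \eqref{eq:NSW} is bounded by
\[
C\|f\|\leq C(1+\kappa)\big(\|(\overline P_b-i\lambda/b)u\|+b^{-2}\|u\|\big)\,,
\]
which is the lower bound.

For the upper bound take $Q=\R^d/\Z^d$ and the trivial line bundle with the flat connection $d+dq^1$. On functions of $p$ alone,
\[
b^2P_b=\cO+bp_1=\cO'-b^2/2\,,
\]
where $\cO'$ is the harmonic oscillator centred at $(-b,0,\dots,0)$. Its spectrum is $d/2+\N$. When $b^2\geq d+1$, it has a normalized Hermite eigenfunction $u$ whose eigenvalue is within distance $1$ of $b^2/2$. Then $\|b^2P_bu\|\leq1$, while $\langle u,p_1u\rangle=-b$ by parity. Hence $\|\cO u\|\geq\langle u,\cO u\rangle\geq b^2-1$ and $\copt(b)\leq2/(b^2-1)$.
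\end{proof}

\subsection{The best constant for unitary connections}

The compactness argument below, in which the limit is an eigenfunction of the drift, is in the spirit of \cite{BHN,CKRZ}.

\begin{proof}[Proof of Theorem~\ref{th:opt}-\textbf{b)}]
A change of the Hermitian metric of $E$ replaces the norms in \eqref{eq:NSW} by equivalent ones, so we may assume $\nu=0$. Theorem~\ref{th:main} with $\kappa=0$ gives $\copt(b)\geq c(1+b)^{-5/6}$.

Let now $b_n\to+\infty$, $\lambda_n\in\R$ and $u_n\in\mathcal C_0^\infty(X;\cE)$. Set $T_n=b_n(Y-i\lambda_n)$ and $f_n=(\cO+T_n)u_n$, and assume $\|f_n\|\leq1$. By \eqref{eq:energy2}, \eqref{eq:g1} and \eqref{eq:g2},
\begin{equation}\label{eq:seq}
\|\cO u_n\|+\|T_nu_n\|\leq Cb_n^{1/2}\,,\qquad\|\cO^{1/2}u_n\|+\|\Lambda^{2/3}u_n\|+\|(|\lambda_n|/\langle p\rangle)^{2/3}u_n\|\leq C\,.
\end{equation}
It is thus enough to prove that $\|\cO^{2/3}u_n\|=o(b_n^{1/6})$ along a subsequence.

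The operators $A$ on $\cF$ and $\cO$ on $\R^d$ have compact resolvents. After extraction we may assume that $u_n\to u$ in $L^2$, and that $\cO^{1/2}u_n\rightharpoonup\cO^{1/2}u$ and $f_n\rightharpoonup f$ weakly. Then
\[
\|\cO^{1/2}u_n\|^2=\Real\langle u_n,f_n\rangle\to\Real\langle u,f\rangle\,.
\]
We claim that the limit equals $\|\cO^{1/2}u\|^2$. This is clear when $u=0$. If $u\neq0$, then \eqref{eq:seq} shows that $\lambda_n$ is bounded, so we may assume $\lambda_n\to\lambda$. It also shows that $Yu=i\lambda u$ in the sense of distributions. Consequently
\[
\langle u,f_n\rangle=\langle\cO^{1/2}u,\cO^{1/2}u_n\rangle+it_n\langle u,u_n\rangle\,,\qquad t_n=b_n(\lambda-\lambda_n)\in\R\,.
\]
Since $\langle u,u_n\rangle\to\|u\|^2>0$, the real sequence $t_n$ converges. Taking real parts in the limit proves the claim.

It follows that $\cO^{1/2}u_n\to\cO^{1/2}u$ strongly. With $\Pi_t=1_{(t,+\infty)}(\cO)$ we have
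\[
\|\cO^{2/3}u_n\|\leq Ct^{1/6}+\|\Pi_t\cO^{1/2}u_n\|^{2/3}\|\cO u_n\|^{1/3}\,.
\]
Hence $\limsup b_n^{-1/6}\|\cO^{2/3}u_n\|\leq C\|\Pi_t\cO^{1/2}u\|^{2/3}$, and the right-hand side tends to $0$ as $t\to+\infty$.
\end{proof}

\subsection{Optimality of the three exponents}

In the next two subsections the operators are scalar and $\lambda=0$. We write $L$ for the closure of $\kappa+\cO+b\cY$, so that $Lu=b^2f$. By Theorem~\ref{th:main} it is invertible and its domain is contained in $D(\cO)$.

\begin{remark}\label{re:product}
Multiply $Q$ by a flat torus of dimension $d'$, and $u$ by the normalized Gaussian in the new momenta. Then $\cO$ and $L$ are both increased by $d'/2$. The norm $\|Lu\|$ is at most multiplied by a constant, and the norms $\|\cO^\sigma u\|$, $\sigma\geq0$, do not decrease. Lower bounds for $\|\cO^\sigma u\|/\|Lu\|$ therefore pass to higher dimensions.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{pr:sharp}]
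Set $R=\sqrt{1+\kappa}$, so that $\tau=1+b/R$. Fix a non-zero real function $\Theta\in\mathcal C_0^\infty((1,4))$.

For \textbf{b)} take $u=\Theta(|p|^2/R^2)$. Then $\cY u=0$ and $\|Lu\|\leq CR^2\|u\|$. Also $\langle u,\cO u\rangle\geq\frac12R^2\|u\|^2$, so Jensen's inequality gives $\|\cO^{2/3}u\|\geq cR^{4/3}\|u\|$. Thus $b^{2/3}\|\cO^{2/3}u\|\geq c(b/R)^{2/3}\|Lu\|$, which proves \textbf{b)}.

For \eqref{eq:m2} take a flat torus and $u=(p_1+ip_2)^ne^{-|p|^2/2}$ with $n=\lceil R^2\rceil$. Then $Lu=(\kappa+n+d/2)u$ and $Au=(1+n(n+d-2))u$. Hence $b^{2/3}\|\Lambda^{2/3}u\|\geq c(b/R)^{2/3}\|Lu\|$.

For \eqref{eq:m1} and \eqref{eq:m3} we may assume $d=2$. We use a surface of revolution made of a long flat neck followed by a funnel.

\medskip
\noindent\textbf{The surface.} Let $\ell=\delta b/R$, where the absolute constant $\delta>0$ is fixed below. We assume that $b/R$ is so large that $\ell\geq2$. Consider a torus with the metric $dx^2+\varrho(x)^2dy^2$, where $y\in\R/\Z$ and $x$ runs over a sufficiently long circle. We choose $\varrho\geq1$ and $x_1>0$ such that
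\[
\varrho=1\ \text{ on }[-\ell,0]\,,\qquad\varrho=\sqrt\ell\ \text{ on }[x_1,x_1+1]\,,\qquad\int_0^{x_1}\varrho^2\,dx\leq C\ell\,.
\]
It suffices to take for $\log\varrho$ a mollification, at scale one, of a piecewise linear function with slopes $0$ and $\pm1$. The curvature $-\varrho''/\varrho$ is then bounded by an absolute constant.

Write $p=p_0\,dx+\eta\,dy$ and $V=\varrho\,\partial_\eta$. Then $|p|^2=p_0^2+\eta^2/\varrho^2$ and $\cO=\frac12(-\partial_{p_0}^2-V^2+|p|^2)$. Both $\eta$ and $|p|^2$ are first integrals of $\cY$. Fix a non-zero real $\Theta_1\in\mathcal C_0^\infty((-1/2,1/2))$ and set
\[
\phi=1_{\{p_0>0\}}\,\Theta(|p|^2/R^2)\,\Theta_1''(R\eta)\,.
\]
On the support of $\phi$ we have $R/2\leq p_0\leq2R$ and $|\eta|\leq1/(2R)$. So $\phi$ is smooth and $\cY\phi=0$. In each fibre its support has measure at most $C$, and $|\partial_{p_0}\phi|+|V\phi|\leq CR\varrho$. The change of variable $p_0\mapsto|p|^2/R^2$ shows that $\int p_0\phi^2\,dp_0d\eta=c_0R$, with a constant $c_0>0$ independent of $x$.

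\medskip
\noindent\textbf{The flux through the funnel.} Let $\chi(x)\in[0,1]$ be smooth, supported in $[-\ell,x_1+1]$ and equal to $1$ on $[0,x_1]$, with $|\chi'|\leq2/\ell$ on $[-\ell,0]$ and $|\chi'|\leq2$ on $[x_1,x_1+1]$. For $w=\chi\phi$ write
\[
b\cY w=bp_0\chi'\phi=f_1-f_2\,,
\]
where $f_1$ is supported over $[-\ell,0]$ and $f_2$ over $[x_1,x_1+1]$. Let $\mathfrak q$ be the quadratic form of $\kappa+\cO$. Then
\[
\langle f_1,w\rangle=\tfrac12c_0bR\,,\qquad\|f_1\|\leq CbR\,\ell^{-1/2}\,,\qquad\mathfrak q(w)\leq CR^2\ell=C\delta bR\,.
\]
We fix $\delta$ so that $\mathfrak q(w)\leq c_0bR$. The function $u=L^{-1}f_1$ is real and satisfies $\langle u,f_1\rangle=\mathfrak q(u)$. Testing its equation against $w$ gives
\begin{equation}\label{eq:flux}
\langle u,f_2\rangle=\langle f_1,w\rangle+\mathfrak q(u)-\mathfrak q(u,w)\geq\langle f_1,w\rangle-\tfrac14\mathfrak q(w)\geq\tfrac14c_0bR\,.
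\end{equation}

\noindent\textbf{Conclusion.} Over $[x_1,x_1+1]$ we have
\[
f_2=(R^2\ell)^{-1}F\,V^2[\Theta_1(R\eta)]\,,\qquad F=-bp_0\chi'1_{\{p_0>0\}}\Theta(|p|^2/R^2)\,.
\]
The functions $F$, $VF$ and $V^2F$ are bounded by $CbR$ on the support of $\Theta_1(R\eta)$. Two integrations by parts give $|\langle z,f_2\rangle|\leq CbR(R^2\ell)^{-1}\|\cO z\|$ for $z\in D(\cO)$. Since also $\|f_2\|\leq CbR$ and $R^2\ell=\delta bR$, interpolation yields $\|\cO^{-\sigma}f_2\|\leq C(bR)^{1-\sigma}$ for $0\leq\sigma\leq1$. By \eqref{eq:flux},
\[
\|\cO^\sigma u\|\geq c(bR)^\sigma\geq c(bR)^{\sigma-1}(b/R)^{1/2}\|Lu\|\,.
\]
For $\sigma=1$ this is $\|\cO u\|\geq c(b/R)^{1/2}\|Lu\|$. For $\sigma=2/3$ it is $b^{2/3}\|\cO^{2/3}u\|\geq c(b/R)^{5/6}\|Lu\|$.
\end{proof}

\subsection{A fixed closed manifold with the exponent $5/6$}\label{sec:closed}

The previous surfaces depend on $b$. We now construct a single manifold which works for all large $b$. Throughout this subsection $\kappa=0$.

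Consider the polynomial $(t^2+1)^3-2t^3$, whose roots are the solutions of $(t+1/t)^3=2$. Two of them are $e^{\pm i\vartheta}$ with $2\cos\vartheta=2^{1/3}$. The number $\vartheta/\pi$ is irrational, because $2^{1/3}$ has non-real conjugates. The other roots are $\beta^{\pm1}$ and $\bar\beta^{\pm1}$, with $\beta\notin\R$ and $|\beta|>1$. The companion matrix belongs to $SL_6(\Z)$. Hence the map
\[
\mathsf M(y_1,y_2,y_3)=(\beta y_1,\beta^{-1}y_2,e^{i\vartheta}y_3)
\]
preserves a lattice $\Gamma$ of $\C^3$. We equip $\R\times(\C^3/\Gamma)$ with the metric
\[
dx^2+e^{-2x}|dy_1|^2+e^{2x}|dy_2|^2+|dy_3|^2\,.
\]
Let $Q_*$ be its quotient by the isometry $(x,y)\mapsto(x+\log|\beta|,\mathsf My)$. It is a closed manifold of dimension $7$.

\begin{proposition}\label{pr:closed}
For every $\varepsilon>0$ there are $f_0\in L^2(T^*Q_*)$ and $c>0$, independent of $b$, such that $u_b=L^{-1}f_0$ satisfies
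\[
\|\cO^\sigma u_b\|\geq c\,b^{\sigma-\frac12-\varepsilon}\qquad\text{for }\sigma\in\{2/3,1\}\text{ and all large }b\,.
\]
\end{proposition}

\begin{proof}
Let $(p_0,\xi,\zeta,\omega)\in\R\times\C^3$ be the orthonormal components of a covector. In terms of the canonical momenta, $\xi=e^xp_{y_1}$, $\zeta=e^{-x}p_{y_2}$ and $\omega=p_{y_3}$. The gluing isometry rotates $\xi$ and $\zeta$, and multiplies $\omega$ by $e^{i\vartheta}$. In these variables $\cO$ is the standard oscillator of $\R^7$. On functions independent of $y$, Hamilton's equations give
\[
\cY=p_0\,(\partial_x+\xi\cdot\partial_\xi-\zeta\cdot\partial_\zeta)+(|\zeta|^2-|\xi|^2)\,\partial_{p_0}\,.
\]
In particular $|p|^2$, $\omega$ and $r=|\xi||\zeta|$ are first integrals.

\medskip
\noindent\textbf{Step 1: a singular first integral.} Since $\vartheta/\pi$ is irrational, there are arbitrarily small $\alpha\in(0,1/4)$ for which
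\[
2\alpha\log|\beta|+n\vartheta\in2\pi\Z\qquad\text{for some }n\in\N\,.
\]
Fix such a pair $(\alpha,n)$. From now on the constants may depend on it. The functions
\[
\phi=e^{2i\alpha x}\,|\xi|^{(1-i)\alpha}\,|\zeta|^{(1+i)\alpha}\,\omega^n\,e^{-|p|^2/2}\,,\qquad\psi=-i\alpha^2\,\frac{p_0}{r^2}\,\phi
\]
are well defined on $\{r>0\}\subset T^*Q_*$, and $\cY\phi=0$. For a function $U$ which is homogeneous of degree $k$ on $\R^7$,
\[
\cO(Ue^{-|p|^2/2})=\big(-\tfrac12\Delta U+(k+\tfrac72)U\big)e^{-|p|^2/2}\,.
\]
Also $\Delta_\xi|\xi|^s=s^2|\xi|^{s-2}$ and $(1\mp i)^2=\mp2i$. With $\mu_0=2\alpha+n+7/2$ we obtain
\[
\cO\phi=\mu_0\phi+i\alpha^2(|\xi|^{-2}-|\zeta|^{-2})\phi\,.
\]
On the other hand $\cY(p_0/r^2)=|\xi|^{-2}-|\zeta|^{-2}$. We have thus the exact identities
\begin{equation}\label{eq:corrector}
\cY\phi=0\,,\qquad\cO\phi+\cY\psi=\mu_0\phi\qquad\text{on }\{r>0\}\,.
\end{equation}
We take $f_0=\mu_0\phi\in L^2$.

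\medskip
\noindent\textbf{Step 2: $u_b$ is close to $\phi$.} Let $\delta=b^{-1/2}$. We prove that
\begin{equation}\label{eq:close}
\|\cO^{1/2}(u_b-\phi)\|\leq C\delta^{\alpha(1-\alpha)}\,.
\end{equation}
Let $\chi$ be smooth, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,+\infty)$. Put $\chi_\delta=\chi(r/\delta)$, $m=|\xi|^{-1}+|\zeta|^{-1}$ and $G=e^{-|p|^2/4}$. Since $m|p|\geq1$, we have for $j\in\{0,1\}$
\[
|\partial_p^j\phi|+|p|^j|\phi|\leq Cr^\alpha m^jG\,,\qquad|\partial_p^j\psi|+|p|^j|\psi|\leq Cr^{\alpha-2}m^jG\,.
\]
Moreover $|\partial_p\chi_\delta|\leq Cm$ and $|\Delta_p\chi_\delta|\leq Cm^2$, and these derivatives are supported in $\{\delta\leq r\leq2\delta\}$. For $\gamma>0$ and $t>0$ we have
\begin{equation}\label{eq:annulus}
\|m^\gamma G\,1_{\{t\leq r\leq2t\}}\|\leq C_\gamma t^{1-\gamma}\,.
\end{equation}
Indeed, the integral of $|\xi|^{-2\gamma}$ over $\{t\leq|\xi||\zeta|\leq2t\}$, at fixed $\zeta$, equals $C_\gamma(t/|\zeta|)^{2-2\gamma}$, and $|\zeta|^{2\gamma-2}$ is locally integrable on $\C$. The term $|\zeta|^{-2\gamma}$ is symmetric.

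Summing \eqref{eq:annulus} with $\gamma=1$ over dyadic values of $t$ shows that $\phi\in D(\cO^{1/2})$, and that
\begin{equation}\label{eq:errors}
\|\cO^{1/2}((1-\chi_\delta)\phi)\|\leq C\delta^\alpha\,,\qquad b^{-1}\|\cO^{1/2}(\chi_\delta\psi)\|\leq Cb^{-1}\delta^{\alpha-2}=C\delta^\alpha\,.
\end{equation}
The H\"older and Sobolev inequalities in the planes of $\xi$ and $\zeta$ give $\|m^\gamma z\|\leq C_\gamma\|\cO^{1/2}z\|$ for $0<\gamma<1$. We use this with $\gamma=1-\alpha^2$, and we use \eqref{eq:annulus} with the exponent $1+\alpha^2$. The result is
\begin{equation}\label{eq:errors2}
|\langle z,[\cO,\chi_\delta]\phi\rangle|\leq C\delta^\alpha\|m^{1+\alpha^2}G\,1_{\{\delta\leq r\leq2\delta\}}\|\,\|m^{1-\alpha^2}z\|\leq C\delta^{\alpha(1-\alpha)}\|\cO^{1/2}z\|\,.
\end{equation}

The function $w=\chi_\delta(\phi+b^{-1}\psi)$ belongs to $\mathcal S(T^*Q_*)$. By \eqref{eq:corrector} and $\cY\chi_\delta=0$, the difference $z=w-u_b$ satisfies
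\[
Lz=[\cO,\chi_\delta]\phi-\mu_0(1-\chi_\delta)\phi+b^{-1}\cO(\chi_\delta\psi)\,.
\]
Since $\|\cO^{1/2}z\|^2=\Real\langle z,Lz\rangle$, the bounds \eqref{eq:errors} and \eqref{eq:errors2} give $\|\cO^{1/2}z\|\leq C\delta^{\alpha(1-\alpha)}$. Finally $\|\cO^{1/2}(w-\phi)\|\leq C\delta^\alpha$ by \eqref{eq:errors}, and \eqref{eq:close} is proved.

\medskip
\noindent\textbf{Step 3: high frequencies of $\phi$.} Write $\phi=|\xi|^se^{-|\xi|^2/2}\phi_1$, where $s=(1-i)\alpha$ and $\phi_1$ does not depend on $\xi$. Choose a radial function $\Theta\in\mathcal C_0^\infty(\C\setminus\{0\})$ with $\int|\xi|^{\bar s-2}\Theta\,d\xi\neq0$. For $t>0$ set
\[
g_t=\Delta_\xi[\Theta(\xi/t)]\,\phi_1\,.
\]
One integration by parts in $\xi$ gives $|\langle z,g_t\rangle|\leq C\|\cO^{1/2}z\|$, and two give $|\langle z,g_t\rangle|\leq Ct\|\cO z\|$. By interpolation,
\[
|\langle z,g_t\rangle|\leq Ct^{2\sigma-1}\|\cO^\sigma z\|\,,\qquad1/2\leq\sigma\leq1\,.
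\]
After rescaling $\xi$, we see that $t^{-\alpha}|\langle\phi,g_t\rangle|$ converges as $t\to0$ to a positive multiple of
\[
\Big|\int|\xi|^{\bar s}\Delta\Theta\,d\xi\Big|=|s|^2\,\Big|\int|\xi|^{\bar s-2}\Theta\,d\xi\Big|>0\,.
\]
Together with \eqref{eq:close}, this gives for small $t$
\[
c\,t^\alpha\leq|\langle\phi,g_t\rangle|\leq C\delta^{\alpha(1-\alpha)}+Ct^{2\sigma-1}\|\cO^\sigma u_b\|\,.
\]
We choose $t=C_1\delta^{1-\alpha}$, with $C_1$ large enough to absorb the first term on the right. For large $b$ we obtain
\[
\|\cO^\sigma u_b\|\geq c\,b^{(1-\alpha)(2\sigma-1-\alpha)/2}\,.
\]
The exponent tends to $\sigma-1/2$ as $\alpha\to0$, which ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:opt}-\textbf{c)}]
Insert $u_b$ into \eqref{eq:NSW} with $\lambda=0$ and multiply by $b^2$. The left-hand side is at most $C\|f_0\|$. The right-hand side is at least $\copt(b)\,b^{2/3}\|\cO^{2/3}u_b\|\geq c\,\copt(b)\,b^{5/6-\varepsilon}$. Hence $\copt(b)\leq C_\varepsilon b^{-5/6+\varepsilon}$ on $Q_*$, for every $\varepsilon>0$ and all large $b$. The opposite bound is part \textbf{b)}, and Remark~\ref{re:product} covers the dimensions $d>7$.
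\end{proof}

The case $\sigma=1$ of Proposition~\ref{pr:closed} shows that the exponent $1/2$ in \eqref{eq:m1} is also optimal on the single manifold $Q_*$.

\subsection{Perturbative estimate and $\tW^s$-versions}

The next statement removes the negative powers of $1+b$ from the corresponding shifted estimates of \cite[Sections~7.2 and 7.3]{NSW}.

\begin{corollary}
Let $u\in\mathcal S(X;\cE)$ and $f=(\frac\kappa{b^2}+P_{\pm,b}-\frac{i\lambda}b)u$.
\begin{description}
\item[a)] Let $M(b)$ be an operator such that $\|M(b)z\|\leq\frac{\nu_1}b\|\cO^{1/2}z\|+\frac{\nu_0}{b^2}\|z\|$ for all $z\in\mathcal S(X;\cE)$. If $\kappa\geq\max(2\nu^2b^2,64\nu_1^2b^2,8\nu_0)$, then \eqref{eq:m1}--\eqref{eq:m3} hold with $\|f\|$ replaced by $2\|f+M(b)u\|$.
\item[b)] For every $s\in\R$ there is $C_s$, depending on the data but not on $b$, such that $\kappa\geq C_sb^2$ implies
\[
\Big\|\frac{\kappa+\cO}{b^2}u\Big\|_{\tW^s}+\Big\|\frac1b(\pm\nY-i\lambda)u\Big\|_{\tW^s}+\frac1{b^{4/3}}\|u\|_{\tW^{s+2/3}}\leq C_s\|f\|_{\tW^s}\,.
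\]
\end{description}
\end{corollary}

\begin{proof}
By \eqref{eq:energy2} and \eqref{eq:compare} we have $b^2\|M(b)u\|\leq\frac3{16}\|Lu\|\leq\frac38b^2\|f\|$. This proves \textbf{a)}.

For \textbf{b)} we use \cite[Propositions~3.5, 3.6 and 3.8]{NSW}. They provide a self-adjoint operator $W\geq1$, whose powers preserve $\mathcal S(X;\cE)$ and commute with $\cO$, such that $\|W^su\|$ is a norm of $\tW^s$ and
\[
\|(W^s\nY W^{-s}-\nY)z\|\leq C_s\|\cO^{1/2}z\|\,.
\]
Apply \textbf{a)} to $W^su$ with $M(b)=\pm b^{-1}(W^s\nY W^{-s}-\nY)$. For $C_s\geq1$ we have $\tau\leq2$, and we obtain the bounds on the first and third terms. The second one follows from the triangle inequality.
\end{proof}

\end{document}
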